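\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf The Chaplygin sleigh with a transversely oscillating mass:
a global criterion for nonholonomic acceleration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\textbf{Abstract.}
We consider the Chaplygin sleigh carrying a point mass that oscillates
perpendicularly to the knife edge. Bizyaev, Borisov and Mamaev proposed
sufficient conditions for all trajectories of this system to accelerate, and
left the proof open. We prove a necessary and sufficient condition for
physically admissible parameters, with no smallness assumption and no
restriction on the initial data. The acceleration region is strictly larger
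than the conjectured one. Inside it the velocity of every trajectory grows
like $t^{1/3}$. At the threshold every trajectory still accelerates, at the
rate $t^{1/5}$. Below the threshold the accelerating trajectories form a
nonempty set of measure zero. In every accelerating motion the constraint
reaction is bounded and the sleigh asymptotically oscillates about a straight
line. We also show that the conjecture is false without the physical
restriction on the moment of inertia.
\end{quote}

\section*{Introduction}

{\bf 1.} The Chaplygin sleigh~\cite{Chaplygin} is a rigid body on a horizontal
plane, supported by a knife edge that cannot slip sideways. Its free motion
conserves energy and is integrable~\cite{Caratheodory}. Internal masses that
move periodically can do work on the body, and its velocity may then grow
without bound. This effect is called nonholonomic acceleration.

{\bf 2.} Bizyaev, Borisov and Mamaev~\cite{BBM} studied the case of one point
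mass oscillating harmonically across the knife edge. There are four
dimensionless parameters: the relative mass $\mu$ of the point, the moment of
inertia $J$, and the longitudinal coordinates $\alpha$ and $\delta$ of the
point and of the center of mass. A quadratic Lyapunov function and numerical
experiments led them to the conjecture that all trajectories accelerate if
\begin{equation*}
\alpha\delta<0\quad\text{or}\quad \alpha\delta>J+\mu(1-\mu).\tag{$*$}
\end{equation*}
For other parameters they observed limit cycles, invariant tori and strange
attractors. The later paper~\cite{BBKM} notes that acceleration remains
unproved in this problem, and also asks how the constraint reaction behaves.

{\bf 3.} Several related results are known. For small oscillations, formal
averaging gives the law $t^{1/3}$ and the approximate threshold
$\alpha\delta=J$~\cite{BBK,BBKfr}. For a sleigh driven by a balanced rotor,
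Bizyaev, Borisov, Kozlov and Mamaev~\cite{BBKM} proved the law $t^{1/3}$ and
the boundedness of the reaction, and described the limiting oscillations about
a straight line. Their proof uses the monotonicity of the longitudinal
momentum, which fails for an oscillating mass.

The closest work is that of Bizyaev, Bolotin and Mamaev~\cite{BBolM}. They
treat periodic systems $v'=f_2u^2+f_1u+f_0$, $u'=-uv+g$, to which ours reduces
by a change of time. Using normal forms and averaging, they prove that
trajectories starting in suitable regions of phase space accelerate like $t$,
$t^{1/2}$ or $t^{1/3}$. The existence of trajectories with the law $t^{1/3}$
is therefore not new. Results of this local kind are also known for multilink
vehicles~\cite{BM,AB}. An analysis at large velocities, however, does not
exclude bounded motions coexisting with the accelerating ones, and this is
what the conjecture requires.

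{\bf 4.} In this paper we solve the global problem. For physically admissible
parameters with $\alpha\delta\ne0$ we prove (Theorem~\ref{main}) that
{\it all trajectories accelerate if and only if}
$$
\alpha\delta<0\quad\text{or}\quad \alpha\delta\geqslant J+\tfrac34\mu(1-\mu).
$$
In the case of equality the growth exponent is $1/5$. Outside this region
acceleration occurs on a nonempty set of measure zero, with the center of mass
trailing behind the knife edge. Theorem~\ref{plane} answers the question
of~\cite{BBKM} about the reaction and describes the path of the sleigh.
Proposition~\ref{counter} shows that $(*)$ is not sufficient if the inequality
expressing positivity of the moment of inertia is dropped. Thus the behavior
at large velocities alone does not decide the problem.

{\bf 5.} The main step, in Section~\ref{sec2}, is to exclude solutions with the
period of the excitation. Brouwer's translation theorem then sends every
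trajectory to infinity. This use of Brouwer's theorem goes back to
Massera~\cite{Massera}. The quadratic function $F$ below is taken
from~\cite{BBM}. The asymptotic analysis in Section~\ref{sec3} is an averaging
argument in the spirit of~\cite{BBolM}, carried to higher order. The
degenerate cases $\alpha=0$ and $\delta=0$ are discussed in~\cite{BBM} and are
not considered here.

\section{Equations of motion}\label{sec1}

{\bf 1.} We use the dimensionless variables of~\cite{BBM}. In a frame attached
to the knife edge the moving point has coordinates $(\alpha,\sin\tau)$, and
the center of mass of the whole system has coordinates $(\delta,\mu\sin\tau)$.
Throughout, $0<\mu<1$, $J>0$, $\alpha\delta\neq0$, and
$$
S=\sin\tau,\quad C=\cos\tau,\quad \nu=\mu(1-\mu),\quad J_*=J+\tfrac34\nu .
$$
The momentum $Z_1$ and the angular momentum $Z_2$ obey the reduced system
\begin{equation}\label{red}
Z_1'=\omega(\delta\omega+\mu C),\qquad Z_2'=-\delta\omega Z_1,\qquad
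\omega=\frac{Z_2-\alpha\mu C}{J+\nu S^2}.
\end{equation}
The orientation $\varphi$, the point of contact $(X,Y)$ and the constraint
reaction $N$ are given by
\begin{equation}\label{kin}
\varphi'=\omega,\qquad X'+iY'=(Z_1+\mu S\omega)e^{i\varphi},\qquad
N=\delta\omega'+\omega Z_1-\mu S.
\end{equation}
The central moment of inertia of the platform is positive exactly when
\begin{equation}\label{phys}
(1-\mu)(J-\delta^2)>\mu(\alpha-\delta)^2 .
\end{equation}
We call such parameters {\it physically admissible}. A solution
{\it accelerates} if $|Z_1|+|Z_2|\to\infty$ as $\tau\to+\infty$.

{\bf 2.} Introduce the variables and parameters
$$
p=\frac{\delta Z_1}{J_*},\quad z=\frac{Z_2}{\alpha\mu},\quad
u=\frac{J_*\omega}{\alpha\mu},\qquad
\beta=\frac{\alpha\delta}{J_*},\quad \eta=\frac{\alpha\delta\mu^2}{J_*^2},\quad
j=\frac J{J_*},\quad n=\frac\nu{J_*},
$$
and put $k=j+nS^2$, $l=j+n$, $\chi=\frac34-S^2=C^2-\frac14$. Then
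$\eta\beta>0$ and
\begin{equation}\label{par}
j+\tfrac34n=1,\qquad 1-k=n\chi,\qquad j\leqslant k\leqslant l,\qquad
jl+\tfrac12n=1-\tfrac3{16}n^2<1 .
\end{equation}
The system~\eqref{red} becomes
\begin{equation}\label{sys}
p'=\eta u(\beta u+C),\qquad (ku)'+pu=S,\qquad z=ku+C,
\end{equation}
or, equivalently,
\begin{equation}\label{sys2}
p'=\eta uz+f,\qquad z'=-pu,\qquad f=\eta(\beta-k)u^2 .
\end{equation}
In particular,
\begin{equation}\label{F}
F=p^2+\eta z^2\quad\text{satisfies}\quad F'=2pf .
\end{equation}
The equations are invariant under each of the transformations
\begin{equation}\label{sym}
(p,z,\tau)\mapsto(p,-z,\tau+\pi),\qquad (p,z,\tau)\mapsto(-p,z,-\tau).
\end{equation}

The positive definite form $H=p^2+\eta\beta ku^2$ satisfies
\begin{equation}\label{H}
H'=2\eta Cpu+2\eta\beta Su-\eta\beta k'u^2,\qquad
|H'|\leqslant{\rm const}\,(1+H).
\end{equation}
Hence solutions exist for all $\tau$, and the Poincar\'e map over the period
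$2\pi$ is an orientation-preserving diffeomorphism of the plane.

For $2\pi$-periodic functions, $\av{g}$ denotes the mean and
$\|g\|=\av{g^2}^{1/2}$. We note that $\av{C/k}=0$ and $\av{kS^2}=\frac12$.

\section{Absence of periodic solutions}\label{sec2}

In this section we suppose that $(p,z)$ is a $2\pi$-periodic solution and
derive a contradiction. By~\eqref{sys}, $u$ is not identically zero.

\subsection{The case $\alpha\delta<0$}

Here $\eta=-\kappa^2$ with $\kappa>0$, and $f=\kappa^2(k+|\beta|)u^2$ is
nonnegative and not identically zero. The functions $\xi_\pm=p\pm\kappa z$
satisfy
$$
\xi_\pm'=\mp\kappa u\,\xi_\pm+f .
$$
Thus $\xi_\pm\exp(\pm\kappa\int_0^\tau u)$ has a positive increment over every
period. It cannot vanish at both ends of a period, so the periodic functions
$\xi_\pm$ have no zeros.

If $\xi_+$ and $\xi_-$ have the same sign, then $p$ has no zeros. This
contradicts the equality $\av{pf}=0$, which follows from~\eqref{F}.

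If their signs differ, then $\kappa|z|>|p|$, and by~\eqref{sym} we may take
$z>0$. Averaging $\xi_+'/\xi_+-\xi_-'/\xi_-$ gives
$$
\av u=\av{\frac{zf}{\kappa^2z^2-p^2}}>\av{\frac{ku^2}z}.
$$
On the other hand,
$$
\frac{ku^2}z=\frac{(z-C)^2}{kz}\geqslant\frac{z-2C}k=u-\frac Ck ,
$$
so that $\av{ku^2/z}\geqslant\av u$. We have proved the following statement.

\begin{propos}\label{neg}
If $\alpha\delta<0$, the system~\eqref{red} has no $2\pi$-periodic solutions.
\end{propos}

\subsection{The equation with frozen momentum}

For $1\leqslant\beta<l$ the coefficient $\beta-k$ in $f$ changes sign, so we
need an integral estimate. We first obtain it with $p$ replaced by a constant
$a>0$. Let $w$ be the unique $2\pi$-periodic solution of
\begin{equation}\label{lin}
(kw)'+aw=S .
\end{equation}
Multiply~\eqref{lin} in turn by $1$, $C$, $kw$, $S$, $w$, $SCw$ and average.
After integration by parts we get
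\begin{gather*}
\av w=0,\qquad \av{kSw}+a\av{Cw}=0,\qquad a\av{kw^2}=\av{kSw},\\
a\av{Sw}-\av{kCw}=\tfrac12,\qquad a\av{w^2}+n\av{SCw^2}=\av{Sw},\\
a\av{SCw^2}-\tfrac12\av{(jC^2-lS^2)w^2}=\av{S^2Cw}.
\end{gather*}
The second and third relations give $\av{Cw}=-\av{kw^2}$. Substituting this
and the last two relations into the fourth, we find
$$
\tfrac12=a^2\av{w^2}+j\av{kw^2}+\tfrac n2\av{(jC^2-lS^2)w^2}.
$$
Since $n(jC^2-lS^2)=2jl-(j+l)k$, this is the identity
\begin{equation}\label{id}
\tfrac12=(a^2+jl)\av{w^2}-\tfrac n2\av{kw^2}.
\end{equation}

As a function of the time $s=\int d\tau/k$, the product $kw$ has period
$2\pi/\sqrt{jl}$. Its mean in $s$ is zero, because $\av w=0$. Wirtinger's
inequality therefore gives $\av{k((kw)')^2}\geqslant jl\av{kw^2}$. Now
square~\eqref{lin}, multiply by $k$ and average. The cross term vanishes, and
\begin{equation}\label{wirt}
\tfrac12=\av{k((kw)')^2}+a^2\av{kw^2}\geqslant(a^2+jl)\av{kw^2}.
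\end{equation}
Comparing~\eqref{id} with~\eqref{wirt} and using
$\av{kw^2}=\av{w^2}-n\av{\chi w^2}$, we obtain
$(a^2+jl+\frac n2)\av{\chi w^2}\geqslant\frac12\av{w^2}$. Together
with~\eqref{par} and~\eqref{wirt}, this yields the following estimates.

\begin{propos}\label{frozen}
For every $a>0$ the periodic solution of~\eqref{lin} satisfies
$$
\av{\chi w^2}\geqslant\frac{\|w\|^2}{2(1+a^2)},\qquad
0<\|w\|\leqslant\frac1{a\sqrt{2j}} .
$$
\end{propos}

\subsection{The case $\alpha\delta\geqslant J_*$}

Now $\beta\geqslant1$ and $\eta=\kappa^2$ with $\kappa>0$. We
assume~\eqref{phys}. We shall show that $p$ varies little and stays away from
zero, and then compare $u$ with a solution of~\eqref{lin}.

{\bf 1. The physical restriction.} Put $\rho=\mu/(1-\mu)$ and
$A=\alpha\delta$. By~\eqref{phys},
$$
J+2\rho A>(1+\rho)\delta^2+\rho\alpha^2\geqslant2A\sqrt{\rho(1+\rho)} .
$$
Squaring gives $J^2>4\rho A(A-J)\geqslant3\rho\nu A=3\mu^2A$, that is,
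\begin{equation}\label{eta}
\eta<j^2/3 .
\end{equation}

{\bf 2. The oscillation of the momentum.} Let $U=\|u\|^2>0$. Since
$\av{p'}=0$,
\begin{equation}\label{U}
\av{Cu}=-\beta U,\qquad \|\beta u+C\|^2=\tfrac12-\beta^2U\leqslant\tfrac12-U .
\end{equation}
In particular, $U\leqslant\frac12$. Let $[a-d,a+d]$ be the range of $p$.
By~\eqref{sym} we may take $a\geqslant0$. The total variation of $p$ over a
period is at least $4d$ and at most $2\pi\eta\|u\|\,\|\beta u+C\|$. Hence
\begin{equation}\label{d}
d\leqslant\frac{\pi j^2}6\sqrt{U\big(\tfrac12-U\big)}
\leqslant\frac{\pi j^2}{24}<0.131\,j^2 .
\end{equation}

{\bf 3. The bound $U\leqslant1/3$.} By~\eqref{sys2}, the function
$W=p+i\kappa z$ satisfies
\begin{equation}\label{W}
W'=-i\kappa uW+f .
\end{equation}
Let $\Phi=\int_0^{2\pi}u\,d\tau=\int_0^{2\pi}(z/k)\,d\tau$. The second
expression shows that there is a $\tau_0$ with $z(\tau_0)\Phi\geqslant0$. On
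$[\tau_0,\tau_0+2\pi]$ define
$$
\theta(\tau)=\frac\kappa2\left(\int_{\tau_0}^\tau u-\int_\tau^{\tau_0+2\pi}u\right).
$$
Then $\theta'=\kappa u$, the end values of $\theta$ are $\mp\kappa\Phi/2$, and
by~\eqref{eta}
$$
|\theta|\leqslant\pi\kappa\sqrt U\leqslant\Theta,\qquad
\Theta=\pi\sqrt{U/3}\leqslant\pi/\sqrt6<5\pi/12 .
$$
Thus $\cos\theta\geqslant\psi$, where $\psi=\cos\Theta>\frac14$. Integrating
$(e^{i\theta}W)'=e^{i\theta}f$ and taking real parts, we obtain
$$
\int_{\tau_0}^{\tau_0+2\pi}f\cos\theta\,d\tau
=-2\kappa z(\tau_0)\sin\frac{\kappa\Phi}2\leqslant0 .
$$
Put $q=\psi\chi$ where $\chi>0$, and $q=\chi$ elsewhere. Since
$f=\eta(\beta-1+n\chi)u^2$, we have $f\cos\theta\geqslant\eta nqu^2$. Therefore
$\av{qu^2}\leqslant0$. The function $1+4q$ is positive except where $C=0$, so
\eqref{U} and the Cauchy--Schwarz inequality give
$$
U^2\leqslant\av{Cu}^2\leqslant\av{\frac{C^2}{1+4q}}\av{(1+4q)u^2}
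\leqslant U\av{\frac{C^2}{1+4q}} .
$$
On one third of the period $C^2\leqslant\frac14$, and the last integrand equals
$\frac14$. On the remaining two thirds it equals $C^2/(1-\psi+4\psi C^2)$,
which is increasing and concave in $C^2$. The mean of $C^2$ over this part is
$\frac12+\frac{3\sqrt3}{8\pi}<\frac34$. By Jensen's inequality,
$$
U\leqslant B(U),\qquad B(U)=\frac1{12}+\frac1{2+4\cos(\pi\sqrt{U/3})} .
$$
Now $B(\frac13)=\frac13$, and on $(0,\frac12]$
$$
\frac{dB}{dU}=\frac{2\pi^2}{3(2+4\cos\Theta)^2}\,\frac{\sin\Theta}\Theta
<\frac{2\pi^2}{27}<1 .
$$
Consequently $U\leqslant\frac13$.

{\bf 4. A lower bound for the momentum.} Multiplying the second
equation~\eqref{sys} by $S$ and averaging gives $\av{u(pS-kC)}=\frac12$. We
have $\av{kSC}=0$ and
$$
\|kC\|^2=\tfrac12\big(j^2+\tfrac12jn+\tfrac18n^2\big)
\leqslant\tfrac12\big(j+\tfrac34n\big)^2=\tfrac12 .
$$
Hence $\|pS-kC\|\leqslant(\sqrt{1+a^2}+d)/\sqrt2$, and
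$$
\sqrt{1+a^2}\geqslant(2U)^{-1/2}-d>\sqrt{3/2}-0.131>1.093 .
$$
It follows that $a>0.44$, so $p>0$ everywhere by~\eqref{d}. Since $\av{pf}=0$
and $\beta\geqslant1$, we conclude that
\begin{equation}\label{contra}
\av{p\chi u^2}\leqslant0 .
\end{equation}

{\bf 5. Comparison with the frozen equation.} Let $w$ solve~\eqref{lin} with
this value of $a$, and put
$$
h=\frac{(p-a)u}{2a},\qquad g=u-w+h,\qquad
\varepsilon=\frac d{ja}<\frac{0.131}a<1 .
$$
The difference $e=u-w$ satisfies $(ke)'+ae=-2ah$. Multiplying by $ke$ and
averaging gives $\av{k(e^2+2eh)}=0$, that is, $\av{kg^2}=\av{kh^2}$. Now
$\|h\|\leqslant d\|u\|/(2a)$, and $l/j<1/j^2$ by~\eqref{par}. Hence both
$\|g\|$ and $\|h\|$ are at most $\varepsilon\|u\|/2$. Since $u=w+g-h$, we get
\begin{equation}\label{lam}
\|u\|\leqslant\frac{\|w\|}{1-\varepsilon},\qquad
\|g\|,\ \|h\|\leqslant\lambda\|w\|,\qquad
\lambda=\frac\varepsilon{2(1-\varepsilon)} .
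\end{equation}
We have $pu^2/a=(u+h)^2-h^2=(w+g)^2-h^2$ and
$-\frac14\leqslant\chi\leqslant\frac34$. Proposition~\ref{frozen} therefore
gives
\begin{equation}\label{low}
\frac{\av{p\chi u^2}}{a\|w\|^2}\geqslant\frac1{2(1+a^2)}-\frac32\lambda-\lambda^2 .
\end{equation}

We claim that $(1+a^2)\lambda<0.26$. For $0.44\leqslant a\leqslant2$ we use
$$
(1+a^2)\lambda\leqslant\frac{0.131\,(1+a^2)}{2(a-0.131)} .
$$
The right-hand side is convex in $a$, and its values at the endpoints are less
than $0.254$ and $0.176$. For $a\geqslant2$ we have $1-\varepsilon>0.93$.
Then~\eqref{d}, \eqref{lam} and Proposition~\ref{frozen} give
$$
\varepsilon\leqslant\frac{\pi j\|u\|}{6\sqrt2\,a}
\leqslant\frac\pi{12a^2(1-\varepsilon)},\qquad
(1+a^2)\lambda\leqslant\frac54\cdot\frac\pi{24\cdot0.93^2}<0.2 .
$$
This proves the claim. Since $\frac32\cdot0.26+0.26^2<\frac12$, the right-hand
side of~\eqref{low} is positive, contrary to~\eqref{contra}. We arrive at the
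following result.

\begin{propos}\label{pos}
If $\alpha\delta\geqslant J_*$ and~\eqref{phys} holds, the system~\eqref{red}
has no $2\pi$-periodic solutions.
\end{propos}

\section{Motion at large velocities}\label{sec3}

Here $\beta\ne0$ is arbitrary and~\eqref{phys} is not used. We study solutions
for which $H\geqslant R$ at all sufficiently large times, where the constant
$R$ depends only on the parameters.

{\bf 1. Capture by a strip.} Since $\eta\beta>0$, we can fix $V>0$ such that
$p'\geqslant1$ whenever $|ku|\geqslant V$. Let $p_*\geqslant2l/V$ be a large
constant, to be specified below, and put
$$
D_\pm=\{|ku|\leqslant V,\ \pm p\geqslant p_*\}.
$$
Choose $R$ so that $H\geqslant R$ and $|ku|\leqslant V$ imply $|p|>p_*$. For
$|ku|\geqslant V$, the second equation~\eqref{sys} gives $|ku|'\leqslant-1$ if
$p\geqslant p_*$, and $|ku|'\geqslant1$ if $p\leqslant-p_*$.

Suppose that $H\geqslant R$ from some time on. If the solution is then in
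$D_+$, it stays there. It cannot stay in the region $|ku|>V$ forever, since
this would give $p\to+\infty$ and eventually $|ku|'\leqslant-1$. It can leave
that region only by entering $D_+$. Hence the solution eventually stays in
$D_+$ or in $D_-$.

{\bf 2. Expansion of the angular velocity.} For $M\geqslant3$ put
$$
P=\sum_{m=1}^Mu_m(\tau)p^{-m},\qquad
\mathcal R=\partial_\tau(kP)+\eta kP(\beta P+C)\,\partial_pP+pP-S .
$$
For $1\leqslant m\leqslant M$, the coefficient of $p^{1-m}$ in $\mathcal R$ is
$u_m$ plus an expression in $u_1,\dots,u_{m-1}$. We can therefore choose the
$u_m$ recursively so that $\mathcal R=O(p^{-M})$. They are trigonometric
polynomials with $u_m(\tau+\pi)=-u_m(\tau)$. The nonlinear term of
$\mathcal R$ is $O(p^{-3})$, so
$$
u_1=S,\qquad u_2=-(kS)'=-C(j+3nS^2),\qquad u_3=-(ku_2)' .
$$
By~\eqref{sys}, the error $E=k(u-P)$ satisfies
$$
E'=-\Big(\frac pk+\eta\big(\beta(u+P)+C\big)\partial_pP\Big)E-\mathcal R .
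$$
In $D_\pm$ the derivative $p'$ is bounded, so $y=p^{M+1}E$ satisfies
$$
y'=-\big(p/k+O(1)\big)y+O(p).
$$
Hence there is a constant $y_*$ such that, for all sufficiently large $p_*$
and $|y|\geqslant y_*$,
\begin{equation}\label{y}
|y|'\leqslant-|y|\ \text{ in }D_+,\qquad |y|'\geqslant|y|\ \text{ in }D_- .
\end{equation}
A solution staying in $D_+$ thus eventually has $|y|\leqslant y_*$. The same
holds for a solution staying in $D_-$: otherwise $|y|$ would grow
exponentially, whereas $y=O(p^{M+1})$ and $p=O(\tau)$.

{\bf 3. Averaging.} Take $M=3$, and take $p_*$ so large that the tubes
$$
T_\pm=\{|y|\leqslant y_*,\ \pm p\geqslant p_*\}
$$
lie in $D_\pm$. In these tubes $u=P+O(p^{-4})$ and $z=C+O(p^{-1})$. For large
$p_*$ we can define there
$$
r=p\sqrt{1+\eta z^2/p^2}=p\Big(1+\frac{\eta C^2}{2p^2}+O(p^{-3})\Big).
$$
Since $r^2=F$, equation~\eqref{F} gives
$$
r^2r'=\eta(\beta-k)\,rpu^2=g_0+\frac{g_1}r+\frac{g_2}{r^2}+O(r^{-3}),
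$$
where
\begin{gather*}
g_0=\eta(\beta-k)S^2,\qquad g_1=2\eta(\beta-k)Su_2,\\
g_2=\eta(\beta-k)\big(u_2^2+2Su_3+\tfrac12\eta S^2C^2\big).
\end{gather*}
We have $\av{g_0}=\frac12\eta(\beta-1)$, and $\av{g_1}=0$ because
$g_1(-\tau)=-g_1(\tau)$.

For $\beta=1$ we also need $\av{g_2}$. In this case $\beta-k=n\chi$. The means
of $C^2$, $C^2S^2$, $C^2S^4$, $C^2S^6$ are $\frac12$, $\frac18$, $\frac1{16}$,
$\frac5{128}$, respectively. They give
\begin{gather*}
\av{\chi u_2^2}=\tfrac14j^2+\tfrac3{16}jn+\tfrac9{128}n^2,\qquad
\av{\chi S^2C^2}=\tfrac1{32},\\
2\av{\chi Su_3}=2\av{(\chi S)'ku_2}=\tfrac34jn+\tfrac{27}{64}n^2 .
\end{gather*}
Therefore
\begin{equation}\label{g2}
\av{g_2}=\frac{\eta n}{128}\big(32j^2+120jn+63n^2+2\eta\big)>0
\qquad\text{for }\beta=1 .
\end{equation}

Let $G_m$ be a periodic primitive of $g_m-\av{g_m}$, and put
$$
Q=\tfrac13r^3-G_0-G_1r^{-1}-G_2r^{-2}.
$$
Since $r'=O(r^{-2})$, in $T_\pm$ we have
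\begin{equation}\label{Q}
Q'=\av{g_0}+\av{g_2}r^{-2}+O(r^{-3}).
\end{equation}
We now fix $p_*$ so large that the ratio of $Q'$ to the first nonzero term on
the right is at least $\frac12$. This also fixes $R$.

Consider a solution that stays in $T_+$ or $T_-$. If $\beta\ne1$, then
$|Q|\to\infty$. Hence $|r|\to\infty$, $Q'\to\av{g_0}$, and
$p^3\sim3\av{g_0}\tau$.

If $\beta=1$, then $Q$ increases. It cannot be bounded, for then $r$ would be
bounded and $Q'$ would exceed a positive constant. Thus $r\to+\infty$, and
\eqref{Q} gives $\big((3Q)^{5/3}\big)'\to5\av{g_2}$. Hence
$p^5\sim5\av{g_2}\tau$.

In both cases $|p|\to\infty$, so the argument of paragraph~2 eventually
applies with any $M$. We collect these conclusions.

\begin{propos}\label{large}
There is an $R>0$ such that every solution with $H\geqslant R$ at all
sufficiently large times satisfies
$$
p^3\sim\tfrac32\eta(\beta-1)\tau\quad\text{if }\beta\ne1,\qquad
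p^5\sim5\av{g_2}\tau\quad\text{if }\beta=1 .
$$
Moreover, $u=\sum_{m=1}^Mu_m(\tau)p^{-m}+O(p^{-M-1})$ for every $M$.
\end{propos}

\section{The acceleration criterion and the motion of the point of contact}
\label{sec4}

{\bf 1.} We use the following consequence of Brouwer's plane translation
theorem~\cite{Brouwer} (see also~\cite{LeRoux}): {\it if an
orientation-preserving homeomorphism of the plane has no fixed points, then
each of its orbits visits any compact set only finitely many times.}

Under the assumptions of Proposition~\ref{neg} or~\ref{pos}, this applies to
the Poincar\'e map. Hence $H\to\infty$ along the times $2\pi m$, $m\to+\infty$,
for every solution. By~\eqref{H}, the same holds as $\tau\to+\infty$. Thus
Proposition~\ref{large} applies to all solutions.

{\bf 2.} Let now $0<\beta<1$, so that $\av{g_0}<0$. By Section~\ref{sec3}, an
accelerating solution has $p\to-\infty$ and eventually stays in $D_-$. Every
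other solution has $H<R$ at arbitrarily large times.

Accelerating solutions exist. Consider the segment of initial data $p(0)=p_0$,
$|y(0)|\leqslant y_*$, with $p_0$ large and negative. In $T_-$ the function
$Q=p^3/3+O(p)$ decreases, so these solutions cannot leave $T_-$ through
$p=-p_*$. By~\eqref{y}, the sides $y=\pm y_*$ are crossed transversally
outwards. The initial data that first leave through $y=y_*$ and those that
first leave through $y=-y_*$ form two disjoint, nonempty, relatively open
subsets of the segment. By connectedness, some solution stays in $T_-$
forever, and it accelerates by~\eqref{Q}.

Next, let $\Sigma_L$ be the compact set of initial points $(p,z)$ with
$|p|\leqslant L$ whose solutions stay in $D_-$ for all $\tau\geqslant0$. The
divergence of~\eqref{sys2} is $-p/k$, which is at least $p_*/l$ in $D_-$. So
the flow over time $\tau$ multiplies the area of $\Sigma_L$ by at least
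$e^{p_*\tau/l}$. But $z$ and $p'$ are bounded in $D_-$, so the image of
$\Sigma_L$ lies in a rectangle of area $O(1+\tau)$. Hence $\Sigma_L$ has zero
area. The initial point of any accelerating solution is mapped into one of the
sets $\Sigma_L$, $L\in\mathbb N$, by an iterate of the Poincar\'e map. These
points therefore form a set of measure zero.

Returning to the original variables and using~\eqref{g2}, we obtain the main
result.

\begin{theorem}\label{main}
Let $0<\mu<1$ and $\alpha\delta\ne0$, and let~\eqref{phys} hold. Put
$\nu=\mu(1-\mu)$ and $J_*=J+\frac34\nu$.
\begin{itemize}
\item[$1^\circ$.] If $\alpha\delta<0$ or $\alpha\delta>J_*$, every solution
of~\eqref{red} accelerates, and
\begin{equation}\label{third}
\lim_{\tau\to+\infty}\frac{Z_1^3}\tau
=\frac{3\alpha\mu^2(\alpha\delta-J_*)}{2\delta^2}.
\end{equation}
\item[$2^\circ$.] If $\alpha\delta=J_*$, every solution accelerates, and
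$$
\lim_{\tau\to+\infty}\frac{Z_1^5}\tau
=\frac{5\alpha\mu^2\nu}{128\,\delta^4}
\big(32J^2+120J\nu+63\nu^2+2\mu^2J_*\big).
$$
\item[$3^\circ$.] If $0<\alpha\delta<J_*$, the initial data of accelerating
solutions form a nonempty set of measure zero. These solutions
satisfy~\eqref{third}, so that $\delta Z_1\to-\infty$. All other solutions
visit one fixed compact set at arbitrarily large times.
\end{itemize}
\end{theorem}

\begin{remark}
All three cases are physically realizable. For example, with $\mu=0.1$,
$\delta=1$, $\alpha=2$, condition~\eqref{phys} reads $J>10/9$, and the
threshold is $J=1.9325$. Condition~\eqref{phys} was used only for
$\alpha\delta\geqslant J_*$. In case $3^\circ$ we do not claim that the
nonaccelerating solutions are bounded.
\end{remark}

{\bf 3.} We turn to the quadratures~\eqref{kin} along an accelerating
solution. Suppose that, for every $M$, a function of $\tau$ equals a finite
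sum $\sum A_m(\tau)p^{-m}$ up to $O(p^{-M})$, where the $A_m$ are
trigonometric polynomials. We say that it has {\it type} $\pm$ if
$A_m(\tau+\pi)=\pm A_m(\tau)$ for all $m$. By Proposition~\ref{large}, $u$ has
type $-$. Hence $p'$ has type $+$, and its expansion begins with $p^{-1}$.

If $A(\tau+\pi)=-A(\tau)$, then $A$ has a primitive $\widetilde A$ with the
same property, and
$$
Ap^{-m}=(\widetilde Ap^{-m})'+m\widetilde Ap^{-m-1}p' .
$$
The last term has type $-$ and is $O(p^{-m-2})$, so this step can be repeated.
Also, $\int_\tau^\infty|p|^{-M}=O(|p|^{5-M})$ for $M>5$, by
Proposition~\ref{large}. Thus a primitive of a function of type $-$ with
leading term $Ap^{-m}$ is a constant plus a function of type $-$ with leading
term $\widetilde Ap^{-m}$.

Apply this to $\omega=\alpha\mu S/(\delta Z_1)+O(Z_1^{-2})$. We find that
$\varphi$ has a limit $\varphi_\infty$, and that $\varphi-\varphi_\infty$ has
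type $-$ with leading term $-\alpha\mu C/(\delta Z_1)$. The transverse
coordinate $Y_\perp=Y\cos\varphi_\infty-X\sin\varphi_\infty$ satisfies
$$
Y_\perp'=(Z_1+\mu S\omega)\sin(\varphi-\varphi_\infty).
$$
The right-hand side has type $-$ with leading term $-\alpha\mu C/\delta$, so
it can be integrated in the same way. Finally, $(ku)'=S-pu=O(p^{-1})$ gives
$\omega'=O(Z_1^{-1})$, which we substitute into the expression for $N$. This
proves the following theorem.

\begin{theorem}\label{plane}
For $\alpha\delta\ne0$ and any accelerating solution there are constants
$\varphi_\infty$ and $Y_\infty$ such that, as $\tau\to+\infty$,
\begin{gather*}
\varphi=\varphi_\infty-\frac{\alpha\mu\cos\tau}{\delta Z_1}+O(Z_1^{-2}),\qquad
Y_\perp=Y_\infty-\frac{\alpha\mu}\delta\sin\tau+O(Z_1^{-1}),\\
N=\frac{\mu(\alpha-\delta)}\delta\sin\tau+O(Z_1^{-1}).
\end{gather*}
In particular, the constraint reaction is bounded.
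\end{theorem}

{\bf 4.} It remains to show that~\eqref{phys} cannot be omitted. Take
$$
\eta=25,\qquad \beta=1+\epsilon,\qquad n=\epsilon^2
$$
with small $\epsilon>0$. These values are realized by setting
$\mu/(1-\mu)=\eta/(\beta n)$, $J_*=\nu/n$, $J=jJ_*$ and
$\alpha\delta=\beta J_*$. Since $\beta>l=1+\epsilon^2/4$, condition $(*)$
holds.

Writing $W=\varrho e^{i\vartheta}$ in~\eqref{W}, with $\kappa=5$, we get
$$
\varrho'=25\epsilon u^2\cos\vartheta+O(\epsilon^2),\qquad
\vartheta'=5C-\varrho\sin\vartheta+O(\epsilon),
$$
with smooth remainders for $\varrho>0$. For $\epsilon=0$ the radius is
constant, and $\vartheta(0)+\vartheta(\pi)$ has derivative greater than $1$
with respect to $\vartheta(0)\in\mathbb R$. So for each $\varrho\geqslant0$
there is a unique solution with $\vartheta(\pi)=-\vartheta(0)$, and it depends
smoothly on $\varrho$. Along this solution put
$$
I(\varrho)=\int_0^\pi u^2\cos\vartheta\,d\tau,\qquad
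u=\tfrac15\varrho\sin\vartheta-C .
$$

For $\varrho=0$ we have $\vartheta=5S$, and Poisson's integral gives
$I(0)=\frac\pi5\mathcal J_1(5)$, where $\mathcal J_1$ is the Bessel function.
This is negative, since $5$ lies between the first two positive zeros
$3.83\ldots$ and $7.01\ldots$ of $\mathcal J_1$. Hence $I(\varrho_1)<0$ for
some small $\varrho_1>0$. For $\varrho=6$ the vector field points into the
interval $|\vartheta|\leqslant\pi/2$ at both ends. The function
$\vartheta(0)+\vartheta(\pi)$ therefore changes sign on this interval, the
solution lies inside it, and $I(6)>0$.

By the implicit function theorem, the solutions with
$\vartheta(\pi)=-\vartheta(0)$ persist for small $\epsilon$ as a continuous
family parametrized by $\varrho(0)\in[\varrho_1,6]$. Along this family
$$
\varrho(\pi)-\varrho(0)=25\epsilon I(\varrho(0))+O(\epsilon^2)
$$
changes sign. Hence some solution has $p(\pi)=p(0)$ and $z(\pi)=-z(0)$.
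By~\eqref{sym} it is $2\pi$-periodic. This gives our last statement.

\begin{propos}\label{counter}
There are parameters with $0<\mu<1$, $J>0$ and $\alpha\delta>J+\mu(1-\mu)$ for
which the system~\eqref{red} has a $2\pi$-periodic solution. By
Proposition~\ref{pos}, they violate~\eqref{phys}.
\end{propos}

\end{document}
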